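\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Zbar}{\overline{\bZ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\LG}{{}^{L}G}
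\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Dependence of the stack of L-parameters on the discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli stack of L-parameters over $\bZ[1/p]$ is built from a discretization of the Weil group, which involves choosing a generator of tame inertia. Dat--Helm--Kurinczuk--Moss proved that neither its base change to $\bZ_\ell$ nor its coarse space depends on this choice, and they expected the same of the stack itself. We show that this fails: for $\GL_{2p-2}$ over $\bQ_p$, $p \geq 11$, different choices can give non-isomorphic stacks. We also determine exactly when two choices give, for all groups, stacks which are isomorphic over their common coarse space, and we prove that this always happens over $\Zbar[1/p]$.
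\end{abstract}

\maketitle

\section{Introduction}

Fix a nonarchimedean local field $F$ whose residue field has characteristic $p$ and cardinality $q$, and a connected reductive $F$-group $G$ with dual group $\hat{G}$. Congruences between smooth representations of $G(F)$ modulo primes $\ell \neq p$ are expected to mirror congruences between their L-parameters. To treat all of these primes at once, one needs a moduli stack of L-parameters over $\bZ[1/p]$. The connected components of this stack were determined in \cite{DHKM} and \cite{Cotner}, and they are compared with blocks of representations in \cite{DF}. Its coherent sheaves form the spectral side of the categorical local Langlands conjectures; see \cite{Zhu} and, over $\bZ_\ell$, \cite{FS}.\smallskip

The construction of the stack, due to \cite{Helm} for $\GL_n$ and to \cite{DHKM} and \cite{Zhu} in general, requires a choice. Let $W_F \supset I_F \supset P_F$ be the Weil, inertia and wild inertia groups. A \textit{discretization} is a pair $\delta = (\Fr, s)$, where $\Fr \in W_F/P_F$ is an arithmetic Frobenius and $s$ is a topological generator of $I_F/P_F$. Let $W_\delta \subset W_F$ be the preimage of the abstract subgroup
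\[
\langle s, \Fr \rangle = s^{\bZ[1/p]} \rtimes \Fr^{\bZ}.
\]
The $1$-cocycles $W_\delta \to \hat{G}$ which are trivial on an open subgroup of $P_F$ form a $\bZ[1/p]$-scheme $Z_\delta$, and the stack of L-parameters is $\cX_\delta = [Z_\delta/\hat{G}]$. Any other discretization has the form
\begin{equation}\label{eqn:second}
\delta' = (s^b \Fr, s^a), \qquad a \in \prod_{\ell \neq p} \bZ_\ell^\times, \quad b \in \prod_{\ell \neq p} \bZ_\ell .
\end{equation}
It is proved in \cite{DHKM} that $Z_\delta$ and $Z_{\delta'}$ become canonically isomorphic over $\bZ_\ell$ for each $\ell \neq p$, and that the coarse spaces $Z_\delta/\!/\hat{G}$ and $Z_{\delta'}/\!/\hat{G}$ are canonically isomorphic over $\bZ[1/p]$. The authors record the following as a statement which they suspect to be true.

\begin{conjecture}\cite[\S 1.2]{DHKM}\label{conj}
The $\bZ[1/p]$-stacks $\cX_\delta$ and $\cX_{\delta'}$ are canonically isomorphic.
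\end{conjecture}

\begin{theorem}\label{theorem:abstract}
Conjecture~\ref{conj} is false. If $F = \bQ_p$, $G = \GL_{2p-2}$, and $a \not\equiv \pm 1 \pmod{p-1}$, then $\cX_\delta$ and $\cX_{\delta'}$ are not isomorphic as algebraic stacks. Such an $a$ exists for every $p \geq 11$.
\end{theorem}

The closest work on this question since \cite{DHKM} is \cite{Scholze}. There Scholze constructs a choice-free stack of L-parameters over a larger base, the stack which governs mixed Tate motives over $\overline{\bF}_q$, and he recovers the $\cX_\delta$ as its fibers at suitable $\bZ[1/p]$-points. This accounts for the appearance of a choice, but it does not by itself say whether two such fibers are isomorphic.\smallskip

For applications one wants isomorphisms which respect the classical meaning of a parameter. Every $\vp \in Z_\delta(\Qbar)$ has a semisimplification $\vp^{\mathrm{ss}}$, which is a conjugacy class of cocycles on the whole of $W_F$ (Section~\ref{ss:wd}). If $\bZ[1/p] \subset R \subset \Qbar$ is a subring, we call an $R$-morphism $f\colon \cX_{\delta, R} \to \cX_{\delta', R}$ \textit{compatible} if $f(\vp)^{\mathrm{ss}} = \vp^{\mathrm{ss}}$ for all $\vp \in Z_\delta(\Qbar)$. This says that $f$ lies over the canonical isomorphism of coarse spaces. We use the latter isomorphism to identify the rings of global functions on the two stacks, and we denote this ring by $\fZ$. The next two theorems settle the corrected form of Conjecture~\ref{conj}.

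\begin{theorem}\label{theorem:main}
Let $K$ be a number field, let $D \geq 1$ be a multiple of $p$, and let $R = \cO_K[1/D]$. The following are equivalent.
\begin{enumerate}
\item The image of $a$ in $\prod_{\ell \nmid D} \bZ_\ell^\times$ lies in the closure of $\bZ[1/D]^\times$.
\item For every $G$, there is a compatible $\hat{G}$-equivariant isomorphism $Z_{\delta, R} \cong Z_{\delta', R}$.
\item For $G = \GL_n$ and every $n$, there is a compatible isomorphism $\cX_{\delta, R} \cong \cX_{\delta', R}$.
\item For $G = \GL_n$ and every $n$, there is a $\fZ$-linear equivalence $\Perf(\cX_{\delta, R}) \simeq \Perf(\cX_{\delta', R})$ which matches the tautological bundles of rank $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:zbar}
Over $R = \Zbar[1/p]$, there is a compatible $\hat{G}$-equivariant isomorphism $Z_{\delta, R} \cong Z_{\delta', R}$ for all $G$, $\delta$ and $\delta'$.
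\end{theorem}

When $D = p$, condition (1) reads $a \in \pm p^{\widehat{\bZ}}$. The subgroup in (1) always has uncountable index, since it has finite image modulo squares. Thus, for every $F$, the discretizations fall into uncountably many classes, and no finite extension or inversion of finitely many primes changes this. Small groups already see the obstruction: by Theorem~\ref{theorem:split}, if $F = \bQ_{11}$ and $a \equiv 3 \pmod{5}$, then there is no compatible isomorphism over $\bZ[1/11]$ for $\GL_2$, nor for any split group with a simple factor of rank at least $2$.\smallskip

Condition (4) bears on the categorical conjectures. These match the Whittaker sheaf with the structure sheaf, and the standard Hecke operator with tensor product by the tautological bundle. So no single $\bZ[1/p]$-linear automorphic category for each $\GL_n$ can correspond $\fZ$-linearly to all of the $\cX_\delta$ in this way.\smallskip

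The proofs proceed in the following steps.
\begin{enumerate}
\item (Section~\ref{section:construction}) Over $\bQ$, both stacks classify Weil--Deligne parameters. Rescale the monodromy operator by a unit of $R$ which approximates $a$, and check that the resulting map is integral.
\item (Sections~\ref{ss:levi} and \ref{ss:congruence}) Conversely, let a compatible isomorphism act on normal vectors to the unramified locus. It scales the Steinberg direction by a unit, and it scales the directions which appear modulo $q-1$ by $a$. Deduce that $a$ is congruent to a unit modulo $q - 1$.
\item (Sections~\ref{ss:sheaves} and \ref{ss:unramified}) Recover the stack from the endomorphisms of the tautological bundle, and apply (2) over all unramified extensions of $F$.
\item (Sections~\ref{ss:forms} and \ref{ss:rigidity}) For $F = \bQ_p$, attach a twisted form of the tame stack of $\GL_2$ to each generator $g$ of $\bF_p^\times$. Adapt (2) to arbitrary isomorphisms, and use a Brauer class to show that this form determines $g^{\pm 1}$.
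\item (Section~\ref{ss:count}) Count the components of $\cX_\delta$ which are isomorphic to these forms. Local duality makes the count jump when $g^{\pm 1}$ is the value of the mod $p$ cyclotomic character at $s$.
\end{enumerate}

The obstruction comes from step (2). It is invisible over any one $\bZ_\ell$, where every class prime to $q - 1$ is represented by a unit. Section~\ref{section:example} illustrates this step for $\GL_2$, and Section~\ref{section:prelim} collects the standard facts that we need.

\subsection{Notation}

Throughout, $\delta$ and $\delta'$ are related by (\ref{eqn:second}), $R$ is a subring of $\Qbar$ containing $1/p$, and $m = q - 1$. We allow $\hat{G}$ to be any split reductive $\bZ[1/p]$-group scheme on which $W_F$ acts through a finite quotient $\Gamma$. We put $\LG = \hat{G} \rtimes \Gamma$, fix a closed embedding $\LG \subset \GL_d$, and regard cocycles as homomorphisms to $\LG$ over $\Gamma$. For $w \in I_F \Fr^j$ we write $|w| = q^j$. If $M$ is prime to $p$ and $c \in R$, then $c \equiv a \pmod{MR}$ means that $c - a_0 \in MR$ for an integer $a_0 \equiv a \pmod{M}$. The \textit{tame part} of $\cX_\delta$ is the locus of parameters trivial on $P_F$. Finally, for a unit $x$ of a ring we set
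\[
J = \begin{pmatrix} x & 1 \\ 0 & 1 \end{pmatrix}, \qquad E = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}.
\]

\section{An example}\label{section:example}

Here we sketch step (2) for $G = \GL_2$, $R = \bZ[1/p]$ and $b = 0$. Nothing later depends on this section, and full details are given for a general split group in Section~\ref{section:main}.\smallskip

The tame part of $\cX_\delta$ classifies pairs $(\Phi, \Sigma)$ of automorphisms of a rank $2$ bundle such that $\Phi \Sigma \Phi^{-1} = \Sigma^q$. The tame part of $\cX_{\delta'}$ has the same description, but a compatible map has to raise the eigenvalues of $\Sigma$, which are roots of unity, to the power $a$. For an integer $a_0$ close enough to $a$, the map $(\Phi, \Sigma) \mapsto (\Phi, \Sigma^{a_0})$ does this. However, it is not invertible modulo a prime $\ell \neq p$ dividing $a_0$, since it kills unipotent $\Sigma$.\smallskip

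Suppose that $f$ is a compatible isomorphism. It preserves the locus $\Sigma = 1$, as well as the characteristic polynomial of $\Phi$ on that locus. The normal vectors to this locus at $(\Phi, 1)$ are the matrices $X$ with $\Phi X \Phi^{-1} = qX$. By Lemma~\ref{lemma:triangular}, $f$ fixes the point $(J, 1)$ over $B = R[x^{\pm 1}]$ up to isomorphism. It therefore induces a linear automorphism $\nu$ of the module of normal vectors at $J$ over every $B$-algebra.

\begin{claim}
Over $B/(x - q) = R$, we have $\nu(E) = \pm p^i E$ for some $i \in \bZ$.
\end{claim}

\begin{proof}
The module of normal vectors is $R \cdot E$, and $R^\times = \pm p^{\bZ}$.
\end{proof}

\begin{claim}
Over $B/m$, we have $\nu(J - 1) = a(J - 1)$.
\end{claim}

\begin{proof}
Now the normal vectors are the matrices commuting with $J$. Compatibility shows that $f$ multiplies the functions $\tr(\Sigma - 1)$ and $\tr(\Phi(\Sigma - 1))$ by $a_0$ to first order. So $\nu$ multiplies the linear forms $\tr X$ and $\tr(JX)$ by $a_0$. These two forms determine $X$, because $x - 1$ is not a zero divisor.
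\end{proof}

The two rings have the common quotient $B/(m, x - 1) = \bZ/m$, in which $J - 1 = E$. Hence $a \equiv \pm p^i \pmod{q - 1}$. For $q = 11$ this excludes $a \equiv \pm 3 \pmod{10}$.

\section{Preliminaries}\label{section:prelim}

\subsection{Weil--Deligne parameters}\label{ss:wd}

A \textit{level} is an open subgroup $P \subset P_F$ which is normal in $W_F$ and has trivial image in $\Gamma$. The parameters trivial on $P$ form an open and closed subscheme $Z_\delta^P \subset Z_\delta$. By \cite[4.1]{DHKM}, it is affine, flat and of finite type over $\bZ[1/p]$, and its generic fiber is reduced. In particular, functions on $Z_{\delta, R}$ are determined by their values on $Z_\delta(\Qbar)$, and every connected component of $Z_{\delta, R}$ contains such a point.

\begin{lemma}\label{lemma:gamma}
Let $P$ be a level. There are a lift $\tilde{s} \in I_F/P$ of $s$, of pro-order prime to $p$, and an integer $k \geq 1$ prime to $p$, such that $\gamma = \tilde{s}^k$ has the following properties.
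\begin{enumerate}
\item $w \gamma w^{-1} = \gamma^{|w|}$ for all $w \in W_F/P$.
\item $\vp(\gamma)$ and $\vp'(\gamma^a)$ are unipotent for all $\vp \in Z_\delta^P(\Qbar)$ and $\vp' \in Z_{\delta'}^P(\Qbar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde{s}$ be the prime-to-$p$ part of any lift. The centralizer of the finite group $P_F/P$ in $I_F/P$ is open. It is procyclic modulo a central subgroup, hence abelian. Its prime-to-$p$ part is open and normal in $W_F/P$, and it embeds in $I_F/P_F$. So (1) holds as soon as $\gamma$ lies in this subgroup. The eigenvalues of $\vp(\gamma)$ and of $\vp'(\gamma^a)$ in $\GL_d$ are then permuted by the $q$th power map, and (2) holds after multiplying $k$ by $q^{d!} - 1$.
\end{proof}

Let $\mathrm{WD}^P$ be the reduced $\bQ$-scheme of pairs $(r, N)$, where $r\colon W_F/P \to \LG$ is a homomorphism over $\Gamma$ which is trivial on $\overline{\langle \gamma \rangle}$, and $N \in \Lie \hat{G}$ satisfies $\Ad(r(w))N = |w| N$ for all $w$. Such an $N$ is nilpotent. Define $t_\delta\colon W_\delta \to \bZ[1/p]$ by $w \in s^{t_\delta(w)} \Fr^{\bZ}$ modulo $P_F$, so that $t_\delta(ww') = t_\delta(w) + |w| t_\delta(w')$. The quotient of $W_\delta/P$ by $\gamma^{\bZ[1/p]}$ equals the quotient of $W_F/P$ by $\overline{\langle \gamma \rangle}$. Hence the usual formulas
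\[
\vp(w) = \exp(t_\delta(w) N)\, r(w), \qquad N = k^{-1} \log \vp(\gamma)
\]
define an equivariant isomorphism $Z_{\delta, \bQ}^P \cong \mathrm{WD}^P$. Using $t_{\delta'}$ and $\gamma^a$ instead, we get an isomorphism of $Z_{\delta', \bQ}^P$ with the same scheme $\mathrm{WD}^P$.\smallskip

For $\vp \in Z_\delta^P(\Qbar)$, we define $\vp^{\mathrm{ss}}$ to be the closed $\hat{G}$-orbit in the closure of the orbit of $r$. The parameters $\vp$, $r$ and $\vp^{\mathrm{ss}}$ have the same traces on $W_\delta$ in every representation of $\LG$. Since $r(I_F)$ is finite, $r$ and $\vp^{\mathrm{ss}}$ have conjugate restrictions to $I_F$.

\subsection{Units}

The next three lemmas are classical, or immediate from classical results. We include the short proofs.

\begin{lemma}\label{lemma:many-units}
If $a_0$ and $M \geq 1$ are coprime integers, there is $c \in \Zbar^\times$ with $c \equiv a_0 \pmod{M\Zbar}$.
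\end{lemma}

\begin{proof}
Choose $n \geq 2$ with $a_0^n \equiv 1 \pmod{M}$, and integers $e_1, e_n$ with $e_1 a_0^{n-1} + e_n M^{n-1} = (1 - a_0^n)/M$. Let $y_1, \dots, y_n \in \Zbar$ have elementary symmetric functions $e_1, 0, \dots, 0, e_n$. Then $\prod_i (a_0 + M y_i) = 1$, and we take $c = a_0 + M y_1$.
\end{proof}

\begin{lemma}\label{lemma:chevalley}
Let $R = \cO_K[1/D]$. Condition (1) of Theorem~\ref{theorem:main} holds if and only if, for every $M$ prime to $p$, there is $c \in R^\times$ with $c \equiv a \pmod{MR}$.
\end{lemma}

\begin{proof}
Only the ``if'' direction needs proof, and we may enlarge $K$ so that it is Galois over $\bQ$. The group $R^\times$ is finitely generated. By Chevalley's theorem \cite[Th\'eor\`eme 1]{Chevalley}, each of its subgroups of finite index contains the kernel of $R^\times \to (R/M)^\times$ for some $M$ prime to $D$. Thus the closure of $R^\times$ in $\varprojlim_M (R/M)^\times$ is $R^\times \otimes \widehat{\bZ}$. By assumption, $a$ defines a Galois-invariant element of this closure. Since $\widehat{\bZ}$ is flat over $\bZ$, the group of invariants is $\bZ[1/D]^\times \otimes \widehat{\bZ}$.
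\end{proof}

\begin{lemma}[cf.\ \cite{Higman}]\label{lemma:higman}
Let $R = \cO_K[1/p]$, and let $\Lambda$ be a finite abelian group of order prime to $p$. Every unit of finite order in $R[\Lambda]$ is a scalar multiple of an element of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\sum_\lambda c_\lambda \lambda$ be such a unit. Its Fourier coefficients are roots of unity. So each $|\Lambda| c_\lambda$ is an algebraic integer, and hence so is each $c_\lambda$. Parseval's identity gives $\sum_\lambda |c_\lambda|^2 = 1$ in every complex embedding of $K$. A nonzero $c_\lambda$ has absolute value at least $1$ in some embedding, which forces all other coefficients to vanish.
\end{proof}

\subsection{Normal vectors}\label{ss:normal}

Let $\cU$ be a closed substack of an algebraic stack, with ideal sheaf $\cI$. For $y \in \cU(A)$, put
\[
\cN(y) = \Hom_A(y^*(\cI/\cI^2), A).
\]
A morphism $f$ of such pairs induces $A$-linear maps $\cN(y) \to \cN(f(y))$. These commute with the maps $\cN(y) \to \cN(y_{A_1})$ attached to ring homomorphisms $A \to A_1$. A global function $h$ which vanishes on $\cU$ gives a linear form $dh$ on each $\cN(y)$.\smallskip

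Suppose that $\Gamma = 1$. The tame part of $\cX_\delta$ is then the stack of pairs $(\Phi, \Sigma) \in \hat{G}^2$ with $\Phi \Sigma \Phi^{-1} = \Sigma^q$, modulo conjugation. Let $\cU = [\hat{G}/\hat{G}]$ be the unramified locus $\Sigma = 1$. The map $(\Phi, \Sigma) \mapsto (\Phi, 1)$ is a retraction onto $\cU$. So if $y$ is given by $\Phi \in \hat{G}(A)$, then $\cN(y)$ is the set of $A[\epsilon]/(\epsilon^2)$-points of the form $(\Phi, 1 + \epsilon X)$. That is,
\begin{equation}\label{eqn:normal}
\cN(y) = \{X \in \Lie \hat{G}_A : \Ad(\Phi) X = qX\}.
\end{equation}
The following lemma will let us compare $y$ with $f(y)$ when $y$ is built from $J$.

\begin{lemma}\label{lemma:triangular}
Let $B$ be a $B_0$-algebra and let $x \in B^\times$. Assume that $B_0 \to B/(x - 1)$ is bijective and that $\Pic B_0 \to \Pic B$ is surjective. Let $\Phi$ be an automorphism of a projective $B$-module $V$ of rank $2$, with characteristic polynomial $(T - x)(T - 1)$, which is not scalar at any point of $\Spec B$. Then $(V, \Phi) \cong (L \otimes B^2, 1 \otimes J)$ for an invertible module $L$.
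\end{lemma}

\begin{proof}
The endomorphism $\Phi - 1$ has determinant zero and vanishes nowhere, so its image is a direct summand of rank $1$. On this summand $\Phi$ acts by $x$, and on the quotient it acts by $1$. We can therefore write $V = (L_1 \oplus L_2) \otimes_{B_0} B$ for invertible $B_0$-modules $L_i$, with
\[
\Phi = \begin{pmatrix} x & h \\ 0 & 1 \end{pmatrix}, \qquad h \in \Hom(L_2, L_1) \otimes_{B_0} B.
\]
A change of splitting alters $h$ by an arbitrary multiple of $x - 1$, so we can arrange that $h \in \Hom(L_2, L_1)$. As $\Phi$ is nowhere scalar on the locus $x = 1$, the map $h$ is an isomorphism.
\end{proof}

\section{Construction of isomorphisms}\label{section:construction}

In this section we prove Theorem~\ref{theorem:zbar} and the implication (1)$\Rightarrow$(2) of Theorem~\ref{theorem:main}.

\begin{prop}\label{prop:construction}
For every level $P$ there is an integer $M$ prime to $p$ with the following property. If there is $c \in R^\times$ with $c \equiv a \pmod{MR}$, then there is a compatible $\hat{G}$-equivariant isomorphism $Z_{\delta, R}^P \cong Z_{\delta', R}^P$ which does not change the restriction of a parameter to $P_F$.
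\end{prop}

\begin{proof}
Take $\tilde{s}$, $k$ and $\gamma$ as in Lemma~\ref{lemma:gamma}, and let $\widetilde{\Fr} \in W_F/P$ lift $\Fr$. Let $M$ be the prime-to-$p$ part of $k \cdot d!$. Choose integers $a_0, a_1, b_0$ congruent to $a, a^{-1}, b$ modulo $M$, and put $\beta = b_0/(1 - q)$. Over $\Frac R$, the formula
\[
(r, N) \longmapsto \bigl(\exp(\beta N)\, r \exp(-\beta N),\ cN\bigr)
\]
defines an equivariant automorphism of $\mathrm{WD}^P$. By Section~\ref{ss:wd}, it gives an equivariant isomorphism $\vp \mapsto \vp'$ from the generic fiber of $Z_{\delta, R}^P$ to that of $Z_{\delta', R}^P$. This isomorphism is compatible, since it only conjugates $r$. We must show that it and its inverse are defined over $R$.\smallskip

Let $\vp$ be the universal parameter, and put $u = \vp(\gamma)$. By Lemma~\ref{lemma:gamma} and reducedness, $(u - 1)^d = 0$. Hence for $y \in \Frac R$ we have
\[
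u^y := \exp(ykN) = \sum_{j < d} \binom{y}{j} (u - 1)^j .
\]
If $y \in d!R$, then all of these binomial coefficients lie in $R$. In that case $u^{\pm y}$ have entries in $\cO(Z_{\delta, R}^P)$, and by flatness they are points of $\hat{G}$ over this ring. Since $r(I_F)$ centralizes $N$ and $r(\tilde{s})^k = 1$, we compute that $\vp'|_{P_F} = \vp|_{P_F}$ and
\begin{align*}
\vp'(\tilde{s}^a) &= \exp(cN)\, r(\tilde{s})^{a_0} = \vp(\tilde{s})^{a_0}\, u^{(c - a_0)/k}, \\
\vp'(\tilde{s}^b \widetilde{\Fr}) &= \exp((1 - q)\beta N)\, r(\tilde{s})^{b_0} r(\widetilde{\Fr}) = \vp(\tilde{s})^{b_0} \vp(\widetilde{\Fr}).
\end{align*}
Here $(c - a_0)/k \in d!R$. The group $W_{\delta'}/P$ is generated by $P_F/P$, $\tilde{s}^a$ and $\tilde{s}^b \widetilde{\Fr}$, so $\vp \mapsto \vp'$ is defined over $R$.\smallskip

For the inverse, note that $\vp'(\gamma^a) = u^c$. This gives
\[
\vp(\tilde{s}) = \vp'(\tilde{s}^a)^{a_1}\, \vp'(\gamma^a)^{(c^{-1} - a_1)/k}, \qquad \vp(\widetilde{\Fr}) = \vp(\tilde{s})^{-b_0} \vp'(\tilde{s}^b \widetilde{\Fr}).
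\]
Because $c$ is a unit, $(c^{-1} - a_1)/k$ also lies in $d!R$, and the same argument applies. The two maps are mutually inverse by flatness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:zbar}, and of (1)$\Rightarrow$(2) in Theorem~\ref{theorem:main}]
In both cases, Lemmas~\ref{lemma:many-units} and \ref{lemma:chevalley} show that Proposition~\ref{prop:construction} applies at every level. Choose a cofinal sequence of levels $P_1 \supset P_2 \supset \cdots$. Then $Z_\delta$ is the disjoint union of $Z_\delta^{P_1}$ and the schemes $Z_\delta^{P_i} \setminus Z_\delta^{P_{i-1}}$, and likewise for $\delta'$. The isomorphism of level $P_i$ matches the $i$th pieces, since it preserves restrictions to $P_F$. Take the disjoint union of these restricted isomorphisms.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

In this section $R = \cO_K[1/D]$. The main point is the following partial converse to Proposition~\ref{prop:construction}.

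\begin{theorem}\label{theorem:split}
Suppose that $\Gamma = 1$ and that $\hat{G}$ has a Levi subgroup $\hat{H}$ which is the product of $\GL_2$ and a split torus. If there is a compatible isomorphism $f$ between the tame parts of $\cX_{\delta, R}$ and $\cX_{\delta', R}$, then there is $c \in R^\times$ with $c \equiv a \pmod{(q - 1)R}$.
\end{theorem}

The hypothesis on $\hat{G}$ asks for a root $\alpha$ such that neither $\alpha$ nor $\alpha^\vee$ is divisible by $2$ in its lattice. It holds whenever the root system has an irreducible component of rank at least $2$. Indeed, two adjacent simple roots have one Cartan integer equal to $-1$ and the other not divisible by $4$, so one of the two roots will do.

\subsection{Reduction to a Levi subgroup}\label{ss:levi}

Keep the hypotheses of Theorem~\ref{theorem:split}. Let $\hat{T} \subset \hat{H}$ be the diagonal torus, and let $\Omega_H \subset \Omega$ be the Weyl groups of $\hat{H}$ and $\hat{G}$. The Chevalley--Steinberg isomorphism $\hat{G}/\!/\hat{G} \cong \hat{T}/\Omega$ holds over $R$; see \cite{Lee} or \cite[\S 3.3]{Cotner}. We identify the unramified loci for both $\delta$ and $\delta'$ with $\cU = [\hat{G}/\hat{G}]$.

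\begin{lemma}\label{lemma:preserves}
The isomorphism $f$ restricts to an automorphism of $\cU$ over $\hat{T}/\Omega$.
\end{lemma}

\begin{proof}
Let $t \in \hat{T}(\Qbar)$ satisfy $\beta(t) \neq q$ for all roots $\beta$, and let $(r, N)$ correspond to the image under $f$ of the unramified parameter $(t, 1)$. By compatibility, $r$ is unramified and the semisimple part of $r(\Fr)$ is conjugate to $t$. So $q$ is not an eigenvalue of $\Ad r(\Fr)$, and $N = 0$. The conjugates of such $t$ are dense in the reduced scheme $\hat{G}_R$. Hence $f$ maps $\cU$ to $\cU$ over $\hat{T}/\Omega$. The same holds for $f^{-1}$.
\end{proof}

Let $\hat{T}^{\mathrm{gen}} \subset \hat{T}$ be the open subscheme where $\beta(t) \neq 1, q$ for all roots $\beta$ outside $\hat{H}$, and $wt \neq t$ for all $w \in \Omega \setminus \Omega_H$. It is stable under $\Omega_H$. Let $\hat{H}^{\mathrm{gen}} \subset \hat{H}$ be the preimage of $\hat{T}^{\mathrm{gen}}/\Omega_H$. The following form of Luna's slice is standard.

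\begin{lemma}\label{lemma:slice}
The natural map $[\hat{H}^{\mathrm{gen}}/\hat{H}] \to \cU \times_{\hat{T}/\Omega} \hat{T}^{\mathrm{gen}}/\Omega_H$ is an isomorphism.
\end{lemma}

\begin{proof}
We must show that $\hat{G} \times^{\hat{H}} \hat{H}^{\mathrm{gen}} \to \hat{G} \times_{\hat{T}/\Omega} \hat{T}^{\mathrm{gen}}/\Omega_H$ is an isomorphism. The source is \'etale over $\hat{G}$, because $\Ad(h) - 1$ is invertible on $\Lie \hat{G}/\Lie \hat{H}$ for $h \in \hat{H}^{\mathrm{gen}}$. The target is \'etale over $\hat{G}$ by \cite[V, 2.2]{SGA1}, because the inertia groups of points of $\hat{T}^{\mathrm{gen}}$ lie in $\Omega_H$. So it suffices to check bijectivity on geometric points.\smallskip

The centralizer of a geometric point $t$ of $\hat{T}^{\mathrm{gen}}$ is generated by $\hat{T}$, the root groups with $\beta(t) = 1$, and lifts of the elements of $\Omega$ fixing $t$. It therefore lies in $\hat{H}$. Thus every element of $\hat{G}$ with semisimple part $t$ lies in $\hat{H}$, which gives surjectivity. Any element conjugating one such element to another also lies in $\hat{H}$, which gives injectivity.
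\end{proof}

\subsection{A congruence modulo $q - 1$}\label{ss:congruence}

We now build a family in $\hat{H}^{\mathrm{gen}}$ out of $J$. We twist by a new variable $z$, and we localize in a way that creates no new constant units modulo $m$. Set
\[
B = (1 + zR[x^{\pm 1}, z])^{-1} R[x^{\pm 1}, z^{\pm 1}], \qquad B_0 = (1 + zR[z])^{-1} R[z^{\pm 1}] \subset R(\!(z)\!).
\]
Both $B/(x - 1)$ and $B/(x - q)$ equal $B_0$. The map $\Pic R \to \Pic B$ is surjective, since $B$ is a localization of a polynomial ring over the regular ring $R$. For $i \neq 0$, the elements $z^i x^j - 1$ and $z^i x^j - q$ are units of $B$.\smallskip

Choose a cocharacter $\xi$ of $\hat{T}$ with centralizer $\hat{H}$; its stabilizer in $\Omega$ is $\Omega_H$. Let $\alpha$ be the root of $\hat{H}$ with root vector $E$, and call a root $\beta$ positive if $\beta = \alpha$ or $\langle \beta, \xi \rangle > 0$. Put
\[
t = \xi(z) \diag(x, 1), \qquad \Phi_0 = \xi(z) J .
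\]
Our list of units shows that $t \in \hat{T}^{\mathrm{gen}}(B)$, so $\Phi_0 \in \hat{H}^{\mathrm{gen}}(B)$. Let $y \in \cU(B)$ be the point given by $\Phi_0$. Take $k$ as in Lemma~\ref{lemma:gamma} for $P = P_F$, and choose integers $a_0, b_0$ congruent to $a, b$ modulo $km$.

\begin{lemma}\label{lemma:nu}
For every $B$-algebra $A$, we have $\cN(y_A) \subset \Lie \hat{H}_A$. There are $A$-linear automorphisms $\nu$ of the modules $\cN(y_A)$, natural in $A$, such that
\begin{equation}\label{eqn:trace}
\tr_V\bigl(\Phi_0^i\, \nu(X)\bigr) = a_0 \tr_V(\Phi_0^i X)
\end{equation}
for all $X \in \cN(y_A)$, all $i \geq 0$, and all representations $V$ of $\hat{G}$ on finite free $\bZ[1/p]$-modules.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eqn:normal}), because $\Ad(\Phi_0) - q$ is invertible on $\Lie \hat{G}/\Lie \hat{H}$.\smallskip

By Lemmas~\ref{lemma:preserves} and \ref{lemma:slice}, $f$ induces an automorphism of $[\hat{H}^{\mathrm{gen}}/\hat{H}]$ over $\hat{T}/\Omega_H$. Let $y'$ be the image of $\Phi_0$ under this automorphism, so that $y'$ lifts $f(y)$. The automorphism groups of $y'$ and $\Phi_0$ have the same dimension at every geometric point, so the $\GL_2$-component of $y'$ is nowhere scalar. Apply Lemma~\ref{lemma:triangular} to the $\GL_2$-component of $\xi(z)^{-1} y'$. It shows that $y'$ is the twist of $\Phi_0$ by a torsor under the center of $\hat{H}$. This center acts trivially on $\Lie \hat{H}$. We thus obtain identifications $\cN(f(y)_A) = \cN(y_A)$, natural in $A$, which respect the linear forms $dh$ of Section~\ref{ss:normal}. Let $\nu$ be the automorphism induced by $f$.\smallskip

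Consider the function $h = \tr_V(\Phi^i(\Sigma - 1))$ on the tame part of $\cX_{\delta', R}$. We have
\[
f^*h = \tr_V\bigl((\Sigma^{b_0}\Phi)^i (\Sigma^{a_0} - 1)\bigr).
\]
Indeed, this can be checked on $\Qbar$-points, where it follows from compatibility and the relation $r(s)^k = 1$. Substituting $\Sigma = 1 + \epsilon X$ gives $dh(X) = \tr_V(\Phi_0^i X)$ and $d(f^*h)(X) = a_0 \tr_V(\Phi_0^i X)$. Since $d(f^*h) = dh \circ \nu$, this proves (\ref{eqn:trace}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:split}]
We may assume that $R/m \neq 0$. Let $A$ be obtained from $B/m$ by inverting all $x^j - 1$ with $j \geq 1$. These are not zero divisors, so $B/m \subset A$. Over $A$, the element $\Phi_0$ is conjugate to $t$ under $\hat{H}(A)$, and this conjugation identifies $\cN(y_A)$ with $\Lie \hat{T}_A$.\smallskip

We claim that $\nu = a_0$ on $\cN(y_A)$. Let $V$ be the Weyl module with highest weight $\lambda$, and let $Q(T) = \prod_{\lambda'} (T - \lambda'(t))$, where $\lambda'$ runs over the other weights of $V$. Each $\lambda - \lambda'$ is a nonempty sum of positive roots. Its value at $t$ is therefore either $z^i x^j$ with $i > 0$, or $x^j$ with $j > 0$. So $Q(\lambda(t))$ is a unit of $A$. For $Y \in \Lie \hat{T}_A$ we have
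\[
\tr_V(Q(t) Y) = Q(\lambda(t))\, d\lambda(Y).
\]
By (\ref{eqn:trace}), it follows that $d\lambda$ kills $\nu(X) - a_0 X$. Dominant weights generate the character lattice, and the claim follows.\smallskip

Over $B/m$, the matrix $J - 1 \in \Lie \GL_2 \subset \Lie \hat{H}$ is a normal vector, and the claim gives $\nu(J - 1) = a_0 (J - 1)$. Over the characteristic $0$ domain $B/(x - q) = B_0$, the eigenvalues of $\Ad(\Phi_0)$ on $\Lie \hat{H}$ are $q$, $q^{-1}$ and $1$, and the module of normal vectors is $B_0 \cdot E$. So there $\nu(E) = c_1 E$ for some $c_1 \in B_0^\times$. Both rings map to $B/(m, x - 1) = B_0/m$, where $J - 1 = E$. By naturality,
\[
c_1 \equiv a_0 \pmod{m B_0}.
\]
Since $c_1$ is a unit of $R(\!(z)\!)$ and $R$ is a domain, its lowest term is $c z^i$ with $c \in R^\times$. This term survives modulo $m$. Hence $i = 0$ and $c \equiv a_0 \pmod{mR}$.
\end{proof}

\subsection{The tautological bundle}\label{ss:sheaves}

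Let $G = \GL_n$, and let $\cE_\delta$ be the endomorphism algebra of the tautological bundle on $\cX_{\delta, R}$.

\begin{lemma}\label{lemma:endomorphisms}
If there is an isomorphism of $\fZ$-algebras $\theta\colon \cE_{\delta'} \to \cE_\delta$, then there is a compatible isomorphism $\cX_{\delta, R} \cong \cX_{\delta', R}$.
\end{lemma}

\begin{proof}
Cutting by idempotents of $\fZ$, we may work at a fixed level $P$. Then $\cE_\delta$ is the algebra of equivariant maps from $Z_{\delta, R}^P$ to $n \times n$ matrices. It comes with a trace $\cE_\delta \to \fZ$ and a homomorphism $W_\delta/P \to \cE_\delta^\times$.\smallskip

We first show that $\theta$ preserves traces. Let $\rho = \bigoplus_i \rho_i$ be a semisimple parameter over $\Qbar$ whose irreducible constituents $\rho_i$ are pairwise non-isomorphic. Evaluation at $\rho$ gives a homomorphism
\[
\cE_\delta \otimes_{\fZ, \rho} \Qbar \longrightarrow \prod_i \End_{\Qbar}(\rho_i).
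\]
It lands in this product by equivariance, and it is surjective by Burnside's theorem. Its kernel consists of nilpotent elements, by the Cayley--Hamilton theorem. So the simple modules of the source are the $\rho_i$, and the value of $\tr(e)$ at $\rho$ is the sum of the traces of $e$ on these simple modules. This description uses only the $\fZ$-algebra structure. Hence $\tr \theta(e)$ and $\tr e$ agree at $\rho$. Such $\rho$ are dense among semisimple parameters, as one sees by twisting the constituents by unramified characters. Thus $\tr \circ\, \theta = \tr$.\smallskip

Through $\theta$, the group $W_{\delta'}/P$ acts on the tautological bundle of $\cX_{\delta, R}$. This defines a morphism $f$ to $\cX_{\delta', R}$, which is compatible because $\theta$ preserves traces. The maps $f^*$ and $\theta$ agree on $\fZ$ and on $W_{\delta'}$. These generate $\cE_{\delta'} \otimes \bQ$, by Procesi's theorem that equivariant polynomial maps from tuples of matrices to matrices are generated by the matrices and traces of words \cite[2.1]{Procesi}, together with exactness of invariants in characteristic $0$. By flatness, $f^* = \theta$. The morphism attached to $\theta^{-1}$ is therefore inverse to $f$.
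\end{proof}

\subsection{Passage to unramified extensions}\label{ss:unramified}

It remains to replace $q - 1$ in Theorem~\ref{theorem:split} by an arbitrary modulus.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We proved (1)$\Rightarrow$(2) in Section~\ref{section:construction}. The implication (2)$\Rightarrow$(4) is clear, and (4)$\Rightarrow$(3) is Lemma~\ref{lemma:endomorphisms}. Assume (3). Since (1) does not involve $K$, we may enlarge $K$ so that it contains the $p$th roots of unity.\smallskip

Let $F_j/F$ be unramified of degree $j$. It has the discretizations $\delta_j = (\Fr^j, s)$ and $\delta'_j = ((s^b \Fr)^j, s^a)$, and $W_{\delta_j} = W_\delta \cap W_{F_j}$. A uniformizer $\varpi$ of $F$ gives a Galois-equivariant projection
\[
F_j^\times \to (1 + \varpi \cO_{F_j})/(1 + \varpi^2 \cO_{F_j}) = \bF_{q^j}.
\]
Compose it with $v \mapsto \tr_{\bF_{q^j}/\bF_p}(v_0 v)$, where $v_0$ generates $\bF_{q^j}$ over $\bF_q$, and with an embedding $\bF_p \to R^\times$. By class field theory we obtain a character $\tau\colon W_{F_j} \to R^\times$ whose $j$ conjugates under $W_F$ have distinct restrictions to $P_F$.\smallskip

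Take $G = \GL_{2j}$. The locus in $\cX_{\delta, R}$ where $P_F$ acts through each of these $j$ characters with multiplicity $2$ is open and closed. The functor $V \mapsto \Ind_{W_{\delta_j}}^{W_\delta} (V \otimes \tau)$ identifies the tame part of the stack for $(\GL_2, F_j, \delta_j)$ with this locus. Its inverse takes the $\tau$-isotypic part for $P_F$ and twists by $\tau^{-1}$. Both functors commute with semisimplification, and the same holds for $\delta'$.\smallskip

A compatible isomorphism for $\GL_{2j}$ matches these loci. It therefore gives a compatible isomorphism of the tame parts for $\GL_2$ over $F_j$. By Theorem~\ref{theorem:split}, $a$ is congruent to a unit of $R$ modulo $q^j - 1$. Every integer prime to $p$ divides some $q^j - 1$, so (1) follows from Lemma~\ref{lemma:chevalley}.
\end{proof}

\begin{remark}
Only the endomorphism algebra of the tautological bundle was used, so $\Perf$ may be replaced in (4) by the abelian or the bounded derived category of coherent sheaves. We make no claim about equivalences which do not preserve that bundle. Also, Theorem~\ref{theorem:main} concerns all groups at once. For one fixed group and level, Proposition~\ref{prop:construction} gives a sufficient congruence and Theorem~\ref{theorem:split} a necessary one, and we have not determined the optimal modulus.
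\end{remark}

\section{Proof of Theorem~\ref{theorem:abstract}}\label{section:abstract}

From now on $F = \bQ_p$ with $p \geq 11$, so that $m = p - 1$. Let $R = \bZ[1/p]$ and $R' = R[\mu_p]$. This is a finite \'etale Galois extension of $R$ with group $\bF_p^\times$. For an $R$-algebra $A$, write $A' = A \otimes_R R'$.

\subsection{Twisted forms of the tame stack}\label{ss:forms}

Let $g$ be a generator of $\bF_p^\times$. Define an $R$-stack $\cM_n^g$ whose $A$-points are the triples $(V, \Phi, S)$, where $V$ is a projective $A'$-module of rank $n$, $\Phi$ is an $A'$-linear automorphism, $S$ is a $g$-semilinear automorphism, and
\[
\Phi S \Phi^{-1} = S^p.
\]
These are semilinear representations of $\langle s, \Fr \rangle$, so they have direct sums, duals and tensor products over $A'$. We write $\mathbf{1}$ for the unit object. The automorphism $\Sigma = S^m$ is $A'$-linear.\smallskip

If $A$ is an $R'$-algebra, then $A' = A^m$ and $V$ splits into $m$ summands which are permuted cyclically by $S$. So $V$ is induced from the subgroup $\langle s^m, \Fr \rangle$. Restricting $(\Phi, \Sigma)$ to the summand indexed by $1 \in \bF_p^\times$ identifies $\cM_{n, R'}^g$ with the tame stack of $\GL_n$ over $R'$.\smallskip

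Let $\cU_n \subset \cM_n^g$ be the closed substack $\Sigma = 1$. There $S$ is a Galois descent datum, so $V = V^S \otimes_R R'$ and $\cU_n = [\GL_n/\GL_n]$. For $y = (V^S, \Phi) \in \cU_n(A)$ we again have
\begin{equation}\label{eqn:normal-twisted}
\cN(y) = \{X \in \End_A(V^S) : \Phi X \Phi^{-1} = pX\}.
\end{equation}
Indeed, $\Sigma - 1$ commutes with $S$, so its class modulo $\cI^2$ is a section of $\cI/\cI^2 \otimes \End(V^S)$. This section defines a map $\cN(y) \to \End_A(V^S)$, which is compatible with direct sums. After the faithfully flat base change to $R'$, it becomes the identification (\ref{eqn:normal}).\smallskip

For $n = 1$, the element $\Sigma \in A'$ is fixed by $g$ and satisfies $\Sigma^m = 1$. It defines a map $\zeta\colon \cM_1^g \to \mu_m$. Every object has automorphism group $\Gm$, so $\cM_1^g$ is a $\Gm$-gerbe over its sheaf $Y^g$ of isomorphism classes. Scaling $\Phi$ makes $\zeta\colon Y^g \to \mu_m$ a $\Gm$-torsor, as one checks over $R'$.\smallskip

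For $z \in \bQ_p^\times$, let $C_g(z)$ be the cyclic algebra generated by $\bQ_p(\mu_p)$ and an element $S$ which acts on this field by $g$ and satisfies $S^m = z$. Over a $\bQ_p$-algebra $A$, an object of $\cM_1^g$ with $\zeta = z$ is a $C_g(z) \otimes A$-module of rank $m$ over $A$. So the fiber of $\cM_1^g$ over a point of $Y^g(\bQ_p)$ above $z$ maps to the gerbe of splittings of $C_g(z)$, compatibly with the bands. It therefore has Brauer class $[C_g(z)]$.

\subsection{Isomorphisms between twisted forms}\label{ss:rigidity}

The goal of this subsection is the following statement.

\begin{prop}\label{prop:forms}
Let $g$ and $h$ be generators of $\bF_p^\times$. If $\cM_2^g \cong \cM_2^h$, then $h = g^{\pm 1}$.
\end{prop}

Fix an isomorphism $f\colon \cM_2^g \to \cM_2^h$. No compatibility is assumed, so we first have to find out what $f$ does to sums of rank $1$ objects. Let $\zeta_1, \zeta_2$ be the functions $\zeta$ on the two factors of $(\cM_1^g)^2$ or $(\cM_1^h)^2$. On $\cU_1^2$, let $\lambda_1, \lambda_2$ be the values of $\Phi$. Let $e_1, e_2$ be the standard characters of $\Gm^2$.

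\begin{lemma}\label{lemma:normalize}
After composing $f$ with an automorphism of $\cM_2^h$, there are an isomorphism $f_1\colon (\cM_1^g)^2 \to (\cM_1^h)^2$ with $f \circ \oplus \cong \oplus \circ f_1$, and $u, v \in \bZ/m$, such that:
\begin{enumerate}
\item the map induced by $f_1$ on the automorphism groups $\Gm^2$ preserves $e_1 - e_2$ up to sign;
\item $f_1^* \zeta_1 = \zeta_1^u \zeta_2^v$ and $f_1^* \zeta_2 = \zeta_1^v \zeta_2^u$;
\item $f_1$ restricts to an automorphism of $\cU_1^2$ which fixes $\lambda_1$ and $\lambda_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $\Gm^2$ acts faithfully on $L_1 \oplus L_2$, and hence on $f(L_1 \oplus L_2)$. The weight spaces of the latter are stable under $A'$, $\Phi$ and $S$. Because of $S$, their ranks are constant on the fibers of $\Spec A' \to \Spec A$. The weights generate $\bZ^2$ and the ranks add up to $2$. So there are two weights, they form a basis of $\bZ^2$, and each weight space is an object of $\cM_1^h$.\smallskip

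This pair of weights is locally constant on $(\cM_1^g)^2$. We now use a fact which also underlies the connectedness theorems of \cite{DHKM} and \cite{Cotner}: the scheme $\mu_m^2$ is connected over $R$, because no prime dividing $m$ is invertible in $R$. So $(\cM_1^g)^2$ is connected, and the pair of weights is constant. Since $L_1 \oplus L_2 \cong L_2 \oplus L_1$, it is stable under exchanging the coordinates. A basis with this property is $\{(i, j), (j, i)\}$ with $i^2 - j^2 = \pm 1$. It is therefore $\{\epsilon e_1, \epsilon e_2\}$ for a sign $\epsilon$.\smallskip

Let $f_1(L_1, L_2)$ be the pair of weight spaces for $\epsilon e_1$ and $\epsilon e_2$. Then $f_1$ commutes with exchanging the factors and satisfies (1). The same construction for $f^{-1}$ gives its inverse. By symmetry, $f_1(\mathbf{1}, \mathbf{1}) \cong (L, L)$ for some $L \in \cM_1^h(R)$. After tensoring with the dual of $L$, we may assume that $L = \mathbf{1}$.\smallskip

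Over $R'$, the ring of functions on $(\cM_1^g)^2$ is that of $\Gm^2 \times \mu_m^2$. The function $f_1^* \zeta_1$ has finite order, so it comes from $\mu_m^2$, and it takes the value $1$ at $(\mathbf{1}, \mathbf{1})$. By Lemma~\ref{lemma:higman} it equals $\zeta_1^u \zeta_2^v$ for some $u, v$. With the symmetry, this gives (2).\smallskip

By (2) and its analogue for $f_1^{-1}$, the map $f_1$ preserves $\cU_1^2$. It induces an automorphism of $\Spec R[\lambda_1^{\pm 1}, \lambda_2^{\pm 1}]$ which fixes $(1, 1)$ and commutes with exchanging the variables. Thus $f_1^* \lambda_1 = \lambda_1^i \lambda_2^j$ with $i^2 - j^2 = \pm 1$. Compose $f$ with duality and $f_1$ with the exchange of factors, as needed. This achieves (3) and preserves the form of (1) and (2).
\end{proof}

\begin{lemma}\label{lemma:exponent}
In Lemma~\ref{lemma:normalize}, we have $u - v = \pm 1$.
\end{lemma}

\begin{proof}
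The stack $\cU_2$ is reduced, and the image of $\cU_1^2$ is dense in it. By (3), $f$ therefore restricts to an automorphism of $\cU_2$ which preserves the characteristic polynomial of $\Phi$. Let $B = R[x^{\pm 1}]$ and $y = (B^2, J) \in \cU_2(B)$. Comparing automorphism groups shows that $f(y)$ is nowhere scalar. Since $\Pic B = 0$, Lemma~\ref{lemma:triangular} gives an isomorphism $f(y) \cong y$. Fix one. Then $f$ induces linear automorphisms $\nu$ of the modules $\cN(y_A)$, natural in the $B$-algebra $A$.\smallskip

Take $A = (B/m)[1/(x - 1)]$. Then $y_A = y_1 \oplus y_2$ is the sum of the eigenspaces for $x$ and $1$. By (\ref{eqn:normal-twisted}), $\cN(y_A) = \cN(y_1) \oplus \cN(y_2)$ is the module of diagonal endomorphisms $(X_1, X_2)$, where $X_i$ is the value of $d(\zeta_i - 1)$. By (3), the two components of $f_1(y_1, y_2)$ are the eigenspaces of $f(y_A)$ for $x$ and $1$, in this order. Our fixed isomorphism matches them with $y_1$ and $y_2$. So (2) gives $\nu(X_1, X_2) = (uX_1 + vX_2, vX_1 + uX_2)$, or equivalently
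\[
\nu(X) = (u - v) X + v \tr(X) \cdot 1 .
\]
Since $B/m \subset A$, this formula holds for the normal vector $X = J - 1$ over $B/m$. Setting $x = 1$, we get $\nu(E) = (u - v)E$ over $\bZ/m$. On the other hand, over $B/(x - p) = R$ the module of normal vectors is $R \cdot E$, so there $\nu(E) = \pm p^i E$. Reducing modulo $m = p - 1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Let $z \in \bQ_p$ be a primitive $m$th root of unity. By Hilbert's Theorem 90, $(Y^g)^2$ has a $\bQ_p$-point with $(\zeta_1, \zeta_2) = (z, 1)$. Its image under $f_1$ has $\zeta_1/\zeta_2 = z^{u - v} = z^{\pm 1}$, by Lemma~\ref{lemma:exponent}. The map $f_1$ identifies the $\Gm^2$-gerbes above these two points. Push their classes forward along $e_1 - e_2$. By Lemma~\ref{lemma:normalize}(1), and since $z \mapsto [C_h(z)]$ is a homomorphism, we obtain
\[
[C_g(z)] = \pm [C_h(z)] \quad \text{in } \mathrm{Br}(\bQ_p).
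\]
Write $h = g^i$. Replacing $S$ by $S^i$ shows that $C_g(z) \cong C_h(z^i)$, so $[C_g(z)] = i[C_h(z)]$. A unit of $\bZ_p$ which is a norm from $\bQ_p(\mu_p)$ is congruent to $1$ modulo $p$, so $[C_h(z)]$ has order $m$. Hence $i \equiv \pm 1 \pmod{m}$.
\end{proof}

\subsection{Counting components}\label{ss:count}

Let $G = \GL_{2m}$. Over $\Zbar[1/p]$, the parameters whose restriction to $P_F$ has a given character form a connected open and closed substack of $\cX_\delta$, if there are any. This is proved in \cite{DHKM} (see \S 1.2 there), and it is a special case of the main theorem of \cite{Cotner}. The connected components of $\cX_\delta$ over $R$ are therefore indexed by the Galois orbits of these characters.\smallskip

Let $P \subset P_F$ be an open subgroup of index $p$ which is normal in $W_F$. Then $W_F$ acts on $P_F/P$ through a tame character $\eta_P\colon W_F \to \bF_p^\times$. Suppose that $\eta_P$ is surjective, and let $\cX_P \subset \cX_\delta$ be the locus where $P$ acts trivially and $P_F$ has no nonzero invariants. On $\cX_P$, each nontrivial character of $P_F/P$ occurs twice. So $\cX_P$ is a connected component whenever it is nonempty.

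\begin{lemma}\label{lemma:components}
If $g = \eta_P(s)$ generates $\bF_p^\times$, then $\cX_P \cong \cM_2^g$. Conversely, if a connected component of $\cX_\delta$ is isomorphic to $\cM_2^h$ for some generator $h$, then it equals $\cX_P$ for some $P$ with $\eta_P(s) = h^{\pm 1}$.
\end{lemma}

\begin{proof}
Let $\eta = \eta_P$ be surjective. The group $s^{\bZ[1/p]}$ has no higher cohomology with coefficients in $\bF_p(\eta)$, since $\bZ[1/p]$ has no higher homology with coefficients in $\bF_p$ and $\eta$ has order prime to $p$. Hence $\mathrm{H}^2(\langle s, \Fr \rangle, \bF_p(\eta)) = 0$, and
\[
W_\delta/P \cong (P_F/P) \rtimes \langle s, \Fr \rangle .
\]
As $R[P_F/P] = R \times R'$, the $A$-points of $\cX_P$ are the projective $A'$-modules of rank $2$ with an action of $\langle s, \Fr \rangle$ which is semilinear through $\eta$. If $g = \eta(s)$ is a generator, we can replace $\Fr$ by some $s^i \Fr$ to make $\eta(\Fr) = 1$. This gives $\cX_P \cong \cM_2^g$.\smallskip

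Conversely, let $\mathcal{C}$ be a component isomorphic to $\cM_2^h$. All automorphism groups of $\Qbar$-points of $\mathcal{C}$ embed in $\GL_2$. So $\mathcal{C}$ is not the tame component, which contains the trivial parameter. The point $\mathbf{1} \oplus \mathbf{1}$ gives a $\bQ$-point $\vp$ of $\mathcal{C}$ with automorphism group $\GL_2$. Over $\Qbar$ we thus have $\vp = \vp_0 \oplus \vp_0$, with $\vp_0$ indecomposable of dimension $p - 1$.\smallskip

The irreducible constituents of $\vp_0|_{P_F}$ have $p$-power dimension, so they are characters. They form a single $W_\delta$-orbit by indecomposability, and hence they are all nontrivial. Their set is Galois-stable because $\vp$ is defined over $\bQ$. A nontrivial character of $p$-power order has at least $p - 1$ Galois conjugates, with equality only in order $p$. It follows that $\vp_0|_{P_F} = \bigoplus_{i=1}^{p-1} \tau^i$ for a character $\tau$ of order $p$. Then $P = \ker \tau$ is normal in $W_\delta$, hence in $W_F$, the character $\eta_P$ is surjective, and $\mathcal{C} = \cX_P$.\smallskip

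Let $j$ be the index of $\langle \eta_P(s) \rangle$ in $\bF_p^\times$. Over $\Qbar$, the stack $\cX_P$ classifies $2$-dimensional representations of the kernel of $\eta_P$ on $\langle s, \Fr \rangle$. This kernel is $\bZ[1/p] \rtimes \bZ$, with the generator of $\bZ$ acting by $p^j$, and its abelianization is $\bZ/(p^j - 1) \times \bZ$. The points with automorphism group $\GL_2$ are the scalar representations, so they form a closed subset with $p^j - 1$ connected components. For $\cM_2^h$ this number is $p - 1$. Hence $j = 1$, and Proposition~\ref{prop:forms} gives $\eta_P(s) = h^{\pm 1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:abstract}]
For a generator $g$ of $\bF_p^\times$, let $n_\delta(g)$ be the number of connected components of $\cX_\delta$ which are isomorphic to $\cM_2^g$ or to $\cM_2^{g^{-1}}$. The stacks $\cM_2^g$ do not involve $\delta$, so $n_\delta(g)$ depends only on the isomorphism class of $\cX_\delta$. By Lemma~\ref{lemma:components}, it is the number of subgroups $P$ with $\eta_P(s) = g^{\pm 1}$.\smallskip

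There are $2(p - 1)$ tame characters $\eta\colon W_F \to \bF_p^\times$ with $\eta(s) = g^{\pm 1}$, since $\eta(\Fr)$ is arbitrary. For each of them, the subgroups $P$ with $\eta_P = \eta$ correspond to the lines in
\[
\Hom_{W_F}^{\mathrm{cts}}(P_F, \bF_p(\eta)) = \mathrm{H}^1(\bQ_p, \bF_p(\eta)).
\]
This equality follows from inflation-restriction, because $I_F/P_F$ has pro-order prime to $p$ and acts without invariants. Let $\omega$ be the mod $p$ cyclotomic character. By local duality and the local Euler characteristic formula \cite[II, \S 5]{Serre}, the space above has dimension $2$ if $\eta = \omega$, and dimension $1$ otherwise. It thus contains $p + 1$ lines or one line, respectively. Therefore
\[
n_\delta(g) = \begin{cases} 2(p - 1) + p & \text{if } \omega(s) = g^{\pm 1}, \\ 2(p - 1) & \text{otherwise.} \end{cases}
\]
The element $\omega(s)$ generates $\bF_p^\times$, because $\bQ_p(\mu_p)/\bQ_p$ is totally ramified. If $\cX_\delta \cong \cX_{\delta'}$, then taking $g = \omega(s)$ gives $\omega(s^a) = \omega(s)^{\pm 1}$, that is, $a \equiv \pm 1 \pmod{p - 1}$. Finally, $(\bZ/m)^\times$ has more than two elements for every $m > 6$, so other values of $a$ exist for all $p \geq 11$.
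\end{proof}

\end{document}
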